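# Irreducible XXX spin chains whose Bethe spectrum is degenerate for every twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove Lu's perfect integrability conjectures for XXX spin chains, both periodic and quasi-periodic. For every N ≥ 3 we construct irreducible Y(gl_N)-modules on which every Bethe subalgebra has a multiple joint eigenvalue. The dimensions of these eigenspaces are unbounded. The proof transfers a degeneracy of the Gelfand–Tsetlin subalgebra to all twists.

## 1. The problem and the result

Let Y_N be the Yangian of gl_N, with generating series T_{ab}(u) and R-matrix R(u) = 1 + flip/u. The coefficient of u⁻¹ in T_{ab}(u) is e_{ba} ∈ gl_N. For l-element subsets I, J and a twist C ∈ GL_N, put

$$T^I_J(u)=\sum_{\sigma\in S_l}\operatorname{sgn}\sigma\;T_{i_1j_{\sigma(1)}}(u)\cdots T_{i_lj_{\sigma(l)}}(u-l+1),\qquad \tau_l(u,C)=\sum_{I,J}\det(C_{JI})\,T^I_J(u).$$

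The coefficients of the transfer matrices τ_1, …, τ_N generate the commutative *Bethe subalgebra* B(C).

A basic expectation of the Bethe ansatz is that these conserved charges separate states. Lu [Lu, Conjectures 1.1, 1.2] made it precise. He conjectured that, for every finite-dimensional irreducible module L, the following modules are *perfectly integrable*:

- L over B(C), for regular diagonal C;
- the space L^sing of gl_N-singular vectors over B(1).

Perfectly integrable means cyclic, with the image of the algebra Frobenius. It implies that every joint eigenspace is one-dimensional [Lu, Lemma 1.3].

**Previous results.** All those known to me are positive.

- The analogue for Gaudin models holds for all simple Lie algebras, by Feigin–Frenkel–Rybnikov, Rybnikov and Lu [FFR, R, Lu].
- Mukhin–Tarasov–Varchenko [MTV2] proved the XXX case for irreducible tensor products of vector representations. Chernyak–Leurent–Volin [CLV] treated gl(m|n).
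- Tarasov [T] and Mashanova-Golikova [MG] treated gl_2 chains of higher spin.
- Ilin–Mashanova-Golikova–Rybnikov [IMR] proved cyclicity for all regular diagonal twists on tame modules with generic parameters.

**Theorem 1.** *For all N ≥ 3 and κ ≥ 1 there is a finite-dimensional irreducible Y_N-module L with the following properties.*

*(a) For every C ∈ GL_N, the algebra B(C) has a joint eigenspace of dimension at least 2^κ in L. Moreover, L needs at least 2^κ generators over B(C).*

*(b) B(1) has a joint eigenspace of dimension at least 2^κ in L^sing.*

So both conjectures are false. So is the weaker statement that a generic twist gives simple spectrum on an irreducible module. The bound N ≥ 3 in (a) is sharp (§6).

For N = 3 and κ = 1, the module is a subquotient of a chain of 38 sites. Its Drinfeld polynomials are ∏_{r even}(u − r/2)^{w_r} and ∏_{r odd}(u − r/2)^{w_r}, where

$$(w_0,\dots,w_{18})=(2,1,2,3,0,5,0,3,2,2,2,3,0,5,0,3,2,1,2).\tag{1}$$

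**Method.** Konno and Motegi [KM], following Nazarov–Tarasov [NT], diagonalize the nested quantum minors by applying creation operators at zeros of their eigenvalues. The resulting Gelfand–Tsetlin vectors are specialized weight functions, and they correspond to torus fixed points of quiver varieties.

We use the rational form of this idea. The specialization points solve the Bethe equations at zero twist. We follow them as the twist is turned on and the evaluation parameters collide. Under a numerical condition, the orders of collision do not depend on the twist. This forces a Gelfand–Tsetlin multiplicity to survive (Theorem 3).

Perturbation from zero twist goes back to Tarasov–Varchenko [TV]. The numerical condition was suggested by the link with quantum cohomology [MO]. The example was found by enlarging a pattern arising from a non-real sl_3-module in [CDFL].

## 2. Notation and quoted results

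Until §6, N = 3. An integer r has *colour* 1 if it is even and colour 2 if it is odd. Write ī = 3 − i.

Fix a finitely supported sequence w = (w_r) of nonnegative integers. Let r_1, …, r_n list each r exactly w_r times. Site k has the colour of r_k and the parameter

$$a_k=r_k/2+ks,$$

where s is a variable. Let P_i(u) be the product of u − a_k over the sites of colour i, and put

$$\lambda_3=1,\qquad \lambda_2=\frac{P_2(u+1)}{P_2(u)},\qquad \lambda_1=\lambda_2\,\frac{P_1(u+\frac12)}{P_1(u-\frac12)}.$$

Let L(w) be the irreducible module with highest weight λ at s = 0. Highest vectors are killed by T_{ab}(u) for a > b.

For monic polynomials Q_1, Q_2, put

$$\Lambda_1=\lambda_1\frac{Q_1(u-1)}{Q_1(u)},\quad \Lambda_2=\lambda_2\frac{Q_1(u+1)Q_2(u-\frac12)}{Q_1(u)Q_2(u+\frac12)},\quad \Lambda_3=\frac{Q_2(u+\frac32)}{Q_2(u+\frac12)}.$$

For C = diag(c_1, c_2, c_3), put

$$E_l(u)=\sum_{i_1<\dots<i_l}\ \prod_{j=1}^l c_{i_j}\Lambda_{i_j}(u-j+1).\tag{2}$$

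Up to a scalar, C = diag(z_1z_2, z_2, 1). The normalized transfer matrices

$$\theta_1=\tau_1,\qquad\theta_2=\tau_2/z_2,\qquad\theta_3=\tau_3/(z_1z_2^2)$$

are polynomial in z = (z_1, z_2). At z = 0 they are the lower-right quantum minors, which generate the *Gelfand–Tsetlin (GT) subalgebra*.

### 2.1. The Bethe ansatz

Let b_1, b_2, b_3 be the standard basis of ℂ³, with matrix units E_{ab}. Site k carries the evaluation module ℂ³ with

- T_{ab}(u) = δ_{ab} + E_{ba}/(u − a_k − ½) and highest vector b_1, in colour 1;
- T_{ab}(u) = δ_{ab} + (δ_{ab} − E_{ab})/(u − a_k) and highest vector b_3, in colour 2.

The tensor product of the sites has a highest vector ζ of weight λ. It is irreducible if no two of the a_k differ by an element of ½ℤ [Mo, Ch. 6].

The Bethe equation for a root t of Q_i is

$$P_i(t-\tfrac12)Q_{\bar\imath}(t-\tfrac12)Q_i(t+1)+z_i\,P_i(t+\tfrac12)Q_{\bar\imath}(t+\tfrac12)Q_i(t-1)=0.\tag{3}$$

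Put n_i = deg Q_i. Let u_1, u_2, … list the roots of Q_1(u), followed by those of Q_2(u + ½). The Bethe vector is

$$\mathbb B=\Big\langle b_1^{\otimes n_1}\otimes b_2^{\otimes n_2}\Big|\prod_\alpha T^{(\alpha)}(u_\alpha)\prod_{\alpha<\beta}R^{(\beta\alpha)}(u_\beta-u_\alpha)\Big|b_2^{\otimes n_1}\otimes b_3^{\otimes n_2}\Big\rangle\,\zeta,\tag{4}$$

with lexicographically ordered products. We use the following theorem [MTV1, §§5–6].

**(B)** If (3) holds, and the u_α are distinct and avoid the poles of the site operators, then τ_l(u,C)𝔹 = E_l(u)𝔹 for all l.

### 2.2. Quiver varieties

Let 𝔐 be the disjoint union of the Nakajima varieties of type A_2 with one framing line for each site, placed at the vertex given by its colour. Let 𝔏 be the union of their central fibres.

Take homology equivariant for the framing torus times ℂ*. Specialize ħ to 1 and the k-th framing weight to a_k + ½. This gives ℂ[s]-modules and a pushforward map

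$$\iota:\ \Delta=H_*^{\rm eq}(\mathfrak L)\longrightarrow\nabla=H^*_{\rm eq}(\mathfrak M).$$

For a finitely supported sequence v of nonnegative integers, the *graded quiver variety* M(v,w) parametrizes maps

$$B:V_{r+1}\to V_r,\qquad i:W_{r+2}\to V_r,\qquad j:V_r\to W_r$$

modulo ∏GL(V_r). Here dim V_r = v_r, dim W_r = w_r, B² + ij = 0, and ker j contains no nonzero B-stable graded subspace.

When nonempty, M(v,w) is smooth of pure dimension

$$D(v,w)=\sum_r v_r(w_r+w_{r+2})-b(v),\qquad b(v)=\sum_r v_r(v_r-v_{r+1}+v_{r+2}).$$

It has a proper map π to its affine quotient. It is homotopy equivalent to the fibre 𝔏(v,w) = π⁻¹(0), which is the locus i = 0.

Put

$$Q_i^v(u)=\prod_{r\text{ of colour }i}\Big(u-\frac{r+1}2\Big)^{v_r},\qquad y_r=w_r-v_r+v_{r-1}-v_{r-2}.$$

Let χ_v be the GT character obtained from (2) with Q_i = Q_i^v, after normalizing and setting z = 0.

We use the following standard facts, due to Nakajima [N, §§3, 4, 7, 13, 14] and, for the Yangian, Varagnolo [V].

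**(Q1)** Δ and ∇ are free of rank 3ⁿ. They are Y_3-modules, and ι is a module map. The GT generators act on ∇ by multiplication by the normalized expressions (2) at z = 0. Here Q_i(u) = ∏(u − t), with t running over the Chern roots of the i-th tautological bundle.

This is the main theorem of [V], with Drinfeld currents h_1(u) = Λ_1/Λ_2 and h_2(u + ½) = Λ_2/Λ_3. We extend from sl_3 to gl_3 by letting the quantum determinant act by λ_1(u)λ_2(u − 1).

**(Q2)** The torus fixed points are indexed by p ∈ {0,1,2}ⁿ. At p, site k contributes the first p_k of these two Chern roots: a_k + ½ in its own colour, and a_k + 1 in the other colour. The fixed point classes form bases of Δ and ∇ over ℂ(s). In particular, det ι ≠ 0.

**(Q3)** The fixed locus in 𝔐 of the parameter at s = 0 is ⊔_v M(v,w). By localization, the generalized χ_v-eigenspaces of Δ/sΔ and ∇/s∇ are H_*(𝔏(v,w)) and H*(M(v,w)). Between them, ι is the natural map followed by multiplication by an invertible Euler class. At a fixed point p ∈ M(v,w), the Euler class of T_p𝔐 vanishes to order exactly D(v,w) at s = 0.

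**(Q4)** The image of Δ/sΔ → ∇/s∇ is L(w). Indeed, the standard module Δ/sΔ is generated by its highest vector, and ∇/s∇ is its contravariant dual.

**(Q5)** The affine quotient is stratified by open subsets of the varieties M(v′,w) with v′ ≤ v. The fibre of π over such a stratum is 𝔏(v − v′, w′), where w′_r = w_r − v′_r + v′_{r−1} − v′_{r−2}.

We also need Kirwan surjectivity.

**(Q6)** The ring H*(M(v,w)) is generated by the Chern classes of the bundles V_r.

McGerty and Nevins [MN] prove that tautological classes generate the cohomology of each component of 𝔐. The equivariant statement follows by the graded Nakayama lemma. Then (Q6) follows from (Q3).

## 3. Deforming the Gelfand–Tsetlin points

Let X(v) be the set of fixed points in M(v,w). Let O = ℂ[[s, z_1, z_2]], with maximal ideal 𝔪 and fraction field K.

For a fixed point p, we seek a solution of (3) in which site k contributes the first p_k of the roots

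$$t_{k,1}=a_k+\tfrac12+x_{k,1},\qquad t_{k,2}=t_{k,1}+\tfrac12+x_{k,2}.$$

They are coloured as in (Q2). We call r_k + j − 1 the *position* of t_{k,j}. For p ∈ X(v), exactly v_r roots have position r.

**Lemma 2.** *Suppose that y_{r+2} ≥ y_r whenever v_r > 0. For every p ∈ X(v), equations (3) have a solution with all x_{k,j} ∈ sO and x_{k,j} = 0 at z = 0. For this solution, (2) is a joint eigenvalue of the transfer matrices on ∇ ⊗ K.*

*Proof.* **Existence.** In the equation for t_{k,j}, the first summand of (3) contains the factor x_{k,j}. Its other factors are nonzero in ℂ(s) at x = 0. So the system has the form

$$x_{k,j}=z_i\,\Phi_{k,j}(x,s),\tag{5}$$

with Φ rational and regular at x = 0 over ℂ(s). It has a unique solution without constant term in ℂ((s))[[z]], and that solution lies in ℂ(s)[[z]].

**Behaviour at s = 0.** At s = x = 0, a root of position r equals (r + 1)/2. In its equation, the numbers of linear factors that vanish there are

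$$w_r+v_{r-1}+v_{r+2}\ \text{ in the first summand},\qquad w_{r+2}+v_{r+1}+v_{r-2}\ \text{ in the second}.$$

The second number exceeds the first by y_{r+2} − y_r ≥ 0.

Substitute x = sη. Apart from x_{k,j}, each vanishing factor of the first summand involves a different site l. It equals s(k − l + a linear form in η). After dividing by a power of s, the equation becomes

$$\eta_{k,j}\cdot(\text{a unit of }\mathbb C[[s,\eta]])+z_i\,s^{y_{r+2}-y_r}\cdot(\text{a polynomial in }s,\eta)=0.$$

The formal implicit function theorem gives η ∈ O. By uniqueness, x ∈ sO.

**The Bethe vector is nonzero.** At s = ∞, the factors in Φ that involve two different sites pair into ratios tending to 1. So the solution of (5) is holomorphic near (1/s, z) = (0,0), and at s = ∞ the system splits into one-site systems. For a site of colour i, their solutions are

$$x_1=\frac{z_i}{1-z_i}\quad(p_k=1),\qquad\qquad x_1=\frac{z_1z_2}{1-z_1z_2},\quad x_2=\frac{z_{\bar\imath}}{1-z_{\bar\imath}}\quad(p_k=2).$$

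Fix small positive z_1, z_2 and let s → ∞. In (4), each site operator evaluated at a root of another site tends to the identity. So does each R-matrix between roots of different sites. Hence 𝔹 tends to the tensor product of the one-site Bethe vectors.

For p_k = 2, the one-site creation operator is T_12(u_1)T_23(u_2) + T_13(u_1)T_22(u_2)/(u_2 − u_1). The one-site vectors are therefore as follows.

| | p_k = 0 | p_k = 1 | p_k = 2 |
|---|---|---|---|
| colour 1 | b_1 | b_2/x_1 | b_3/(x_1x_2) |
| colour 2 | b_3 | −b_2/x_1 | (2 + x_1 + x_2) b_1 / (x_1(1 + x_2)(1 + x_1 + x_2)) |

All are nonzero. Thus 𝔹 ≠ 0 for large s and for z near the chosen point.

For generic s, the specialization of ∇ has dimension 3ⁿ and contains a highest vector of weight λ. It is therefore the irreducible tensor product of the sites. By (B), formula (2) gives a joint eigenvalue on ∇ for (s,z) in a nonempty open set.

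The existence of a joint eigenvector is expressed by the vanishing of minors, which are polynomials in s, z and x. These minors vanish on an open set, hence identically as series in z. This proves the assertion over K. ∎

## 4. Transferring a multiplicity to all twists

**Theorem 3.** *Suppose that M(v,w) is nonempty and that*

1. *y_{r+2} ≥ y_r whenever v_r > 0;*
2. *2 dim 𝔏(v,w) ≤ D(v,w).*

*Let ρ be the dimension of the generalized χ_v-eigenspace in L(w), and let μ be the corresponding gl_3-weight. Then, for every diagonal C, the weight space L(w)_μ contains a ρ-dimensional subspace on which each τ_l(u,C) acts by the scalar (2) with Q_i = Q_i^v.*

*Proof.* Write M = M(v,w), D = D(v,w), X = X(v) and m = |X|.

**Step 1: a local Bethe algebra.** The coefficients of the θ_l generate a finite commutative O-algebra acting on (Δ ⊕ ∇) ⊗ O. Since O is complete, this algebra is a product of local algebras, indexed by the GT characters at s = z = 0.

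Let 𝒜 be the factor for χ_v. Let Δ′ and ∇′ be the corresponding summands. They are free over O, of rank m by (Q1) and (Q2). The map ι: Δ′ → ∇′ is 𝒜-linear. It is invertible over O[1/s], because the determinant of the original map ι is a nonzero polynomial in s alone.

Lemma 2 gives characters β_p: 𝒜 → O for p ∈ X. They are distinct, already at z = 0. Since there are m of them, they embed 𝒜 in O^X. We identify 𝒜 with its image.

**Step 2: deformed Chern classes.** We claim that the coefficients of Q_1 and Q_2, viewed as elements of O^X, lie in 𝒜. At z = 0, the eigenvalues of θ_1 and θ_2 are

$$\frac{Q_2(u+\frac32)}{Q_2(u+\frac12)}\qquad\text{and}\qquad\lambda_2(u)\,\frac{Q_1(u+1)}{Q_1(u)}.$$

The coefficient of u^{−j−1} in log(Q(u+1)/Q(u)) is the j-th power sum of the roots of Q, plus a combination of lower power sums. So finitely many coefficients of these two eigenvalues form a coordinate system on pairs (Q_1, Q_2) of the given degrees.

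By the formal inverse function theorem, the coefficients of the Q_i are power series in s, z and the corresponding coefficients of θ_1, θ_2, centred at χ_v. These series do not depend on p. Since 𝒜 is complete, the claim follows.

By Hensel's lemma, Q_i factors over 𝒜 according to the positions of its roots. Hence 𝒜 contains the elements

$$\gamma_{r,j}=\text{the $j$-th elementary symmetric function of }\{\,t-\tfrac{r+1}2:\ t\text{ a root of position }r\,\}.$$

By Lemma 2, γ_{r,j} ∈ s^j O^X. At z = 0, comparison on fixed point classes shows that γ_{r,j} acts as the equivariant class c_j(V_r), with the constant weight (r+1)/2 removed. Modulo 𝔪, it therefore acts as the ordinary class c_j(V_r).

**Step 3: bases.** By (Q6), we can choose monomials F_1, …, F_m in the γ_{r,j} whose classes form a basis of H*(M). Let δ_i be the degree of F_i, where γ_{r,j} has degree j. Since M is homotopy equivalent to 𝔏(v,w), hypothesis 2 gives

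$$\delta_i\le D/2.\tag{6}$$

The matrix of eigenvalues factors as

$$\big(\beta_p(F_i)\big)_{i,p}=SU,\qquad S=\operatorname{diag}(s^{\delta_i}),\quad U\in\operatorname{Mat}_m(O).\tag{7}$$

At z = 0, this is the matrix of fixed point restrictions of a basis of H*_{ℂ*}(M). Here ℂ* acts on the k-th framing line with weight k. By homogeneity and the localization theorem, U is invertible modulo 𝔪. Thus U ∈ GL_m(O).

In particular, 𝒜[1/s] = O[1/s]^X. Let ε_p be its primitive idempotents.

Let **1** ∈ ∇′ be the component of the unit class. Let φ: Δ′ → O be pushforward to a point. By (Q3), Nakayama's lemma and the duality of homology and cohomology:

- the vectors F_j**1** form a basis of ∇′;
- the functionals φ∘F_i form a basis of the dual of Δ′.

**Step 4: the matrix of ι.** In these bases, ι⁻¹ has the matrix

$$G=\big(\varphi\,\iota^{-1}(F_iF_j\mathbf 1)\big)_{i,j}=SU\,\operatorname{diag}(\omega_p)\,U^{\mathsf T}S,\qquad \omega_p=\varphi\,\iota^{-1}(\varepsilon_p\mathbf 1)\in O[1/s].$$

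Since G is invertible over O[1/s], each ω_p is a unit of that ring. So ω_p is a power of s times a unit of O.

The exponent can be read off at z = 0. There ω_p is the inverse Euler class of T_p𝔐, so the exponent is −D by (Q3). Consequently the matrix of ι has the form

$$(G^{-1})_{ij}=s^{\,D-\delta_i-\delta_j}H_{ij},\qquad H\in GL_m(O).$$

By (6), the image of ι modulo s lies in the span of the vectors F_i**1** with δ_i = D/2.

**Step 5: these vectors are eigenvectors modulo s.** Let f be a coefficient of some θ_l. By Lemma 2, β_p(f) ≡ f_0(z) modulo s for every p ∈ X. Here f_0 is the polynomial in z given by the normalized formula (2) with Q_i = Q_i^v.

If δ_i = D/2, then (f − f_0)F_i lies in s^{D/2+1}O^X. Expand it in the F_j using (7). The coefficient of F_j lies in s^{D/2+1−δ_j}O, which is contained in sO by (6). So f − f_0 kills F_i**1** modulo s.

The image of Δ′/sΔ′ in ∇′/s∇′ thus consists of joint eigenvectors. By (Q4), and because diagonal twists preserve weights, it lies in L(w)_μ[[z]]. Its rank is at least the rank of ι on this summand at s = z = 0, which is ρ.

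The linear equations (f − f_0)ξ = 0 on L(w)_μ have coefficients polynomial in z. We have shown that their generic solution space has dimension at least ρ. Specializing z cannot decrease this dimension. ∎

## 5. The example

### 5.1. A dimension formula

A point of 𝔏(v,w) is a complex (V,B) together with a map j that is injective on ker B. Put

$$e_r=\operatorname{rank}(B:V_{r+1}\to V_r),\qquad d_r=v_r-e_r-e_{r-1}\ge0.$$

The complexes with given (d,e) form a single orbit. The corresponding stratum 𝔏_{d,e} is nonempty exactly when d_r + e_r ≤ w_r for all r. In that case it is irreducible, and

$$\dim\mathfrak L_{d,e}=\sum_r v_rw_r-\sum_r\big(d_r^2+e_r^2+d_re_r+e_rd_{r+1}+e_re_{r+1}\big).$$

The second sum is the dimension of the automorphism group of the complex.

Suppose y_r = y_{r+2} on the support of v. Then Σ v_r(w_r − w_{r+2}) = Σ v_r(y_r − y_{r+2}) = 0. Substituting v_r = d_r + e_r + e_{r−1} gives

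$$b(v)=\sum_r\big[d_r(d_r-d_{r+1}+d_{r+2})+e_r(e_r+e_{r+1}+e_{r+2}+e_{r+3})+d_r(e_{r-3}+e_{r-1}+e_r+e_{r+2})\big].$$

Combining these formulas, we find that 2 dim 𝔏_{d,e} − D(v,w) equals

$$q(d,e)=\sum_r\big(e_re_{r+2}-e_re_{r+1}-d_rd_{r+1}\big)-\frac12\sum_r(h_r-h_{r-1})^2,\tag{8}$$

where h_r = d_r + d_{r−1} + e_r + e_{r−1} + e_{r−2}.

### 5.2. The choice of v

Let v* vanish outside [0,16], with

$$(v^*_0,\dots,v^*_{16})=(1,1,1,2,0,\;2,1,1,1,1,1,2,\;0,2,1,1,1).$$

Take y_r = 1 for 0 ≤ r ≤ 18 and y_r = 0 otherwise. Then w_r = y_r + v*_r − v*_{r−1} + v*_{r−2} is the sequence (1).

**Lemma 4.** *Let d, e be sequences of nonnegative integers with d_r + e_r + e_{r−1} ≤ v\*_r for all r. Then q(d,e) ≤ 0. Moreover, at least two nonempty strata of 𝔏(v\*,w) have q = 0.*

*Proof.* The constraints force e_r ∈ {0,1}, with no two consecutive ones. Also e_r = 0 outside {0,1,2} ∪ {5,…,10} ∪ {13,14,15}.

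Call r a *gain* if e_re_{r+2} = 1. The possible gains are the outer gains 0, 13 and the middle gains 5, 6, 7, 8. Let g be the number of gains, and put A = ½Σ|h_r − h_{r−1}|. By (8), it suffices to prove A ≥ g.

Call r a *peak* if h_r ≥ 2 and a *dip* if h_r ≤ 1. We use three observations.

- A gain r gives a peak at r + 2.
- If e_r = 1 and 6 ≤ r ≤ 9, then r + 1 is a dip, since h_{r+1} ≤ v*_r + v*_{r+1} − e_r = 1.
- If there are k ≥ 1 peaks, with a dip between each consecutive pair, then A ≥ k + 1.

These settle the case g ≤ 2.

Suppose g ≥ 3 and there is only one middle gain. Then g = 3, and 2 and 15 are peaks. The middle gain involves some e_r with 6 ≤ r ≤ 9, so a dip separates these peaks. Hence A ≥ 3.

Otherwise there are exactly two middle gains, and one of the following holds.

- e_5 = e_7 = e_9 = 1. Then 7, 9 are peaks and 8, 10 are dips.
- e_6 = e_8 = e_10 = 1. Then 8, 10 are peaks and 7, 9 are dips.

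In both cases A ≥ 3. If g = 4, then 2 and 15 are also peaks. The peaks 2, 9, 15 in the first case, or 2, 8, 15 in the second, give A ≥ 4. This proves the inequality.

For equality, take e and d to be the indicator functions of the sets in either row below.

| support of e | support of d |
|---|---|
| 0, 2, 5, 7, 10, 13, 15 | 3, 5, 9, 11, 13 |
| 0, 2, 5, 8, 10, 13, 15 | 3, 5, 7, 11, 13 |

Both rows satisfy d_r + e_r + e_{r−1} = v*_r and d_r + e_r ≤ w_r. Each has three gains, and neither d nor e has consecutive ones. On [0,17], h equals 2 except at five indices where it equals 1. These are 0, 1, 16, 17, together with 8 in the first row and 9 in the second. Hence q = 3 − 3 = 0. ∎

As a numerical check, D(v*,w) = 70, and both strata have dimension 35.

For general κ, let v, y and w be the sums of the translates of the above sequences by 0, 20, …, 20(κ − 1). The form (8) is the sum of the contributions of the translates. So Lemma 4 holds for v, with at least 2^κ strata having q = 0.

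**Proposition 5.** *This pair (v,w) satisfies the hypotheses of Theorem 3, and ρ ≥ 2^κ.*

*Proof.* We have y_r = y_{r+2} = 1 on the support of v. By Lemma 4, 𝔏(v,w) has dimension D/2, where D = D(v,w). It has at least 2^κ components of that dimension.

We show that π is semismall. Consider a stratum v′ as in (Q5), and put v″ = v − v′. The pair (v″,w′) has the same sequence y as (v,w). The formula for D gives

$$D(v,w)=D(v',w)+D(v'',w').$$

Since v″ ≤ v, Lemma 4 gives 2 dim 𝔏(v″,w′) ≤ D(v″,w′). So the dimension of the stratum plus twice the dimension of its fibre is at most D.

By the decomposition theorem [BBD], 𝒫 = Rπ_*ℂ[D] is a semisimple perverse sheaf. Let i_0 be the inclusion of the origin. The natural map

$$H_D(\mathfrak L(v,w))\longrightarrow H^D(M(v,w))=H^D(\mathfrak L(v,w))$$

is the map H⁰(i_0^!𝒫) → H⁰(i_0^*𝒫). On a simple summand supported at the origin, it is an isomorphism. On any other simple summand, both groups vanish. So the map is an isomorphism.

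Its source has dimension at least 2^κ. Now (Q3) and (Q4) give ρ ≥ 2^κ. ∎

## 6. Proof of Theorem 1

**Diagonal twists.** For N = 3, take L = L(w) and apply Theorem 3 and Proposition 5.

Suppose L has been constructed for N, with highest weight (λ_1, …, λ_N) and λ_N = 1. Let L⁺ be the irreducible Y_{N+1}-module with highest weight (λ_1, …, λ_N, 1). It is finite-dimensional by Drinfeld's criterion. By the PBW theorem, the kernel of e_{N+1,N+1} in L⁺ is the Y_N-module L.

For b ≤ N, the series T_{N+1,b}(u) kills this subspace, for weight reasons. The defining relations then show that T_{N+1,N+1}(u) commutes with Y_N on it, and so acts as 1. Hence, on this subspace,

$$\tau_l^{(N+1)}(u)=\tau_l^{(N)}(u)+c_{N+1}\,\tau_{l-1}^{(N)}(u).$$

By induction, for every N ≥ 3 and every diagonal C we obtain a subspace of dimension 2^κ with eigenvalues (2), where Λ_a = 1 for a > 3. Its weight μ is given by Λ_a = 1 + μ_a u⁻¹ + ⋯.

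**All twists.** Consider the set of C ∈ GL_N for which B(C) acts by scalars on some 2^κ-dimensional subspace of L. This set is closed, because the Grassmannian is proper. It is invariant under conjugation, because SL_N acts on L compatibly with conjugation of the twist. It contains all diagonal matrices, so it is all of GL_N.

The anti-automorphism T_{ab}(u) ↦ T_{ba}(u) sends τ_l(u,C) to τ_l(u,Cᵀ). The dual of L under this anti-automorphism is isomorphic to L. So a joint eigenspace of B(Cᵀ) gives a quotient of L, of the same dimension, on which B(C) acts by scalars. Therefore L needs at least 2^κ generators over B(C). This proves (a).

**The periodic chain.** For C = 1, the coefficient of u⁻² in τ_2 − (N − 1)τ_1 is

$$\sum_{a<b}\big((e_{aa}+1)e_{bb}-e_{ba}e_{ab}\big).$$

By (2), it acts on our subspace by Σ_{a<b}(μ_a + 1)μ_b. The subspace has weight μ, so Σ_{a<b} e_{ba}e_{ab} kills it.

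Choose a positive definite Hermitian form on L for which e_{ba} is adjoint to e_{ab} whenever a ≠ b. It follows that every e_{ab} with a < b kills the subspace. So the subspace lies in L^sing, which proves (b). ∎

**Sharpness.** The following standard argument (compare [MG]) shows that (a) fails for N = 2. Any nonscalar C is conjugate to a matrix with C_21 ≠ 0. Then τ_1(u,C) is C_21T_12(u) plus terms that do not lower the weight.

By the PBW theorem, the coefficients of T_12(u) generate any finite-dimensional irreducible module from its highest vector. By induction on the weight, B(C) does so too. Applying this to Cᵀ and dualizing shows that all joint eigenspaces of B(C) are one-dimensional.
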